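# Optimal Kernels for Vertex Cover Parameterized by a Pseudoforest Modulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex set $X$ is a pseudoforest modulator of a graph $G$ if no component of $G-X$ has two cycles. Fomin and Strømme gave a kernel for Vertex Cover with $O(|X|^{12})$ vertices, and later work lowers the exponent to 9. We give a kernel with $O(|X|^3)$ vertices and edges. This exponent is optimal for the size of a kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. More generally, if every component of $G-X$ has a feedback vertex set of size at most $d$, we obtain the optimal exponent $d+2$. For $d=0$ this improves the cubic kernel of Jansen and Bodlaender to a quadratic one. If only vertices are counted, the bound for pseudoforests drops further, to $O(|X|^{2+\varepsilon})$. Finally, we give a hereditary class whose minimal blocking sets have size at most three, but whose modulators allow no kernel of size $O(|X|^{4-\varepsilon})$ under the same assumption.

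## 1 Introduction

A kernel is a polynomial-time algorithm that shrinks an instance to a size bounded in terms of a parameter. Once a problem is known to have a polynomial kernel, one wants to know the degree of the best polynomial. We determine this degree for several structural parameterizations of Vertex Cover.

Vertex Cover asks whether $k$ vertices suffice to meet all edges of a graph $G$. Jansen and Bodlaender [14] found a kernel with $O(|X|^3)$ vertices, where $X$ is a feedback vertex set. Majumdar, Raman and Saurabh [16] obtained $O(|X|^5)$ vertices when $G-X$ has maximum degree two. Fomin and Strømme [6] covered both settings with a kernel on $O(|X|^{12})$ vertices for the case that $G-X$ is a pseudoforest. They also ruled out polynomial kernels for *mock forests*, the graphs whose cycles are pairwise disjoint. (All lower bounds in this paper assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.)

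Hols and Kratsch [11] extended the positive result to *$d$-quasi-forests*, in which each component has a feedback vertex set of size at most $d$. Their kernel has $O(|X|^{3d+9})$ vertices. Hols, Kratsch and Pieterse [12] showed how to reduce the number of components of $G-X$ to $O(|X|^{d+2})$. Together with [14] this gives $O(|X|^{3d+6})$ vertices, and $O(|X|^9)$ for pseudoforests, which are the best bounds we know of. Bougeret, Jansen and Sau [2] characterized the minor-closed classes that allow a polynomial kernel.

These works rest on *blocking sets*, the vertex sets whose deletion lowers the independence number; see [8] for a recent account. A minimal blocking set of size $b$ excludes kernels of size $O(|X|^{b-\varepsilon})$ [12]. For pseudoforests $b=3$, so the exponent was known to be at least 3.

For a graph class $\mathcal C$ we study the following problem.

> **Vertex Cover/$\mathcal C$-modulator (VC/$\mathcal C$)**
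> **Input:** A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mathcal C$, and an integer $k$.
> **Parameter:** $|X|$.
> **Question:** Is there a vertex cover of $G$ with at most $k$ vertices?

Call $\mathcal C$ *$d$-tight* if it is closed under disjoint unions and topological minors, consists of $d$-quasi-forests, and contains a graph with a minimal blocking set of size $d+2$.

**Our results.** For every $d$-tight class we give a deterministic kernel with $O(|X|^{d+2})$ vertices and edges (Theorem 1). The exponent matches the lower bound in every case.

| $G-X$ | Earlier bound (vertices) | Theorem 1 (vertices and edges) |
|---|---|---|
| forest | $O(\lvert X\rvert^3)$ | $O(\lvert X\rvert^2)$ |
| maximum degree two | $O(\lvert X\rvert^5)$ | $O(\lvert X\rvert^3)$ |
| pseudoforest | $O(\lvert X\rvert^9)$ | $O(\lvert X\rvert^3)$ |
| $d$-quasi-forest | $O(\lvert X\rvert^{3d+6})$ | $O(\lvert X\rvert^{d+2})$ |

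Mock forests with at most $d$ cycles per component also form a $d$-tight class. So each additional cycle raises the optimal exponent by exactly one, which links the upper and lower bounds of [6].

Optimality here refers to the total size of the kernel. The number of vertices can be smaller if we let the modulator and the number of edges grow. For pseudoforests we reach $O(|X|^{2+\varepsilon})$ vertices (Theorem 2). The lower bound excludes only $O(|X|^{3/2-\varepsilon})$ vertices, and we do not close this gap.

One might expect blocking sets to determine the exponent for every hereditary class. We show that they do not: for disjoint unions of 5-wheels and their induced subgraphs, minimal blocking sets have size at most three, but the exponent is four (Theorem 3). The separation in [12] instead uses a non-hereditary class on which Vertex Cover is itself hard. We leave open the exact exponent for general minor-closed classes.

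For pseudoforests the modulator need not be supplied, since it can be 2-approximated by Fujito's framework [7], as observed in [6].

The kernels of [6,11] delete components, enlarge the modulator, and then run the cubic kernel of [14]. Ours keeps the modulator and deletes *edges*. For each set of at most $d+1$ modulator vertices it retains $O(|X|)$ edges, chosen by a matroid, and Lemma 5 shows that these edges suffice. We take conflicts and chunks from [14], and our anchors combine the anchor triangles of [6] with the lower-bound gadget of [12]. The exchange argument is a form of Nemhauser–Trotter persistency [17]. Hols and Kratsch [11] used the LP gap of a component to bound its blocking sets, and Kratsch and Wahlström [15] introduced gammoids, the kind of matroid we use, to kernelization.

Section 2 fixes notation and tools. Section 3 presents the kernel, and Section 4 proves its key lemma. Section 5 reduces the number of vertices further. Section 6 contains the lower bound for wheels.

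## 2 Preliminaries

**Graph theoretic notions.** Graphs are finite and simple. We identify a vertex set with the subgraph it induces, so $\alpha(B)$ is the independence number of $G[B]$. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=N(S)\cup S$. A maximum independent set is called a MIS. A set $W\subseteq V(H)$ is *blocking* in $H$ if $\alpha(H-W)<\alpha(H)$. A minimal blocking set lies within one component.

**Proposition 1 ([11]).** *Minimal blocking sets of $d$-quasi-forests have at most $d+2$ vertices.*

The four classes in the table are $d$-tight for $d=0$, $1$, $1$ and $d$ respectively, as witnessed by $K_{d+2}$. For mock forests with at most $d\ge1$ cycles per component, take triangles $l_is_ir_i$ for $1\le i\le d$, joined by edges $r_il_{i+1}$, as in the clause gadget of [6]. This graph has independence number $d$. Deleting $W=\{l_1,s_1,\dots,s_d,r_d\}$ leaves a path on $2d-2$ vertices, so $W$ is blocking. It is minimal: if $w\in W$ lies in the $i$th triangle, then $\{r_1,\dots,r_{i-1},w,l_{i+1},\dots,l_d\}$ is a MIS that meets $W$ only in $w$.

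**Kernels and reductions.** A *kernel* maps an instance in polynomial time to an equivalent instance of the same problem, of size bounded by a function of the parameter. A *compression* may output an instance of any fixed language. Size is measured in bits. A reduction rule is *safe* if it preserves the answer. Hidden constants and running times may depend on $\mathcal C$, $d$ and $\varepsilon$.

**Proposition 2 ([12]).** *Let $\mathcal C$ be closed under disjoint union and contain a graph with a minimal blocking set of size $b$. Then for every $\varepsilon>0$, VC/$\mathcal C$ has no kernel of size $O(|X|^{b-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Pairs and their matroid.** For $A,B\subseteq V(G)$, an *$(A,B)$-pair* is a pair $(I,J)$ with $I\subseteq A$ and $J\subseteq B$ such that no vertex of $I$ is adjacent to a vertex of $J$. The two sets may overlap. The *weight* of the pair is $|I|+|J|$, and $\mu(A,B)$ denotes the maximum weight. Pairs of this weight are *optimal*, and a pair is *nested* if $I\subseteq J$.

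The $(A,B)$-pairs are the independent sets of a bipartite graph on a copy of $A$ and a copy of $B$. Hence we can compute an optimal pair in polynomial time, even one with $|J|$ as large as possible. Adding a vertex to $A$ or to $B$ increases $\mu(A,B)$ by zero or one. Also, $\mu$ is additive over components.

**Lemma 1.**

(a) $\mu(A,B)+\mu(A',B')\le\mu(A\cup A',B\cap B')+\mu(A\cap A',B\cup B')$.

(b) *If $A\subseteq B$ and $(I,J)$ is an optimal $(A,B)$-pair, then so is the nested pair $(I\cap J,I\cup J)$.*

(c) *Let $A\subseteq B$, let $(I,J)$ be a nested optimal $(A,B)$-pair, and let $L\subseteq B$ be independent. Then $L'=(L\cap J)\cup I$ is an independent subset of $J$ with $|L'|\ge|L|$. If $|L'|=|L|$, then $(I\cap L,J\cup L)$ is optimal as well.*

(d) $\mu(B,B)\ge2\alpha(B)$. *If $B$ has a feedback vertex set of size at most $d$, then $\mu(B,B)\le2\alpha(B)+d$.*

*Proof.* (a) From pairs $(I,J)$ and $(I',J')$ we obtain the pairs $(I\cup I',J\cap J')$ and $(I\cap I',J\cup J')$, with the same total weight.

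(b) A vertex of $I\cap J$ has no neighbor in $I\cup J$, and the weight is unchanged.

(c) The set $L'$ is independent because $I$ has no neighbor in $J\supseteq L'$. The pair $(I\cap L,J\cup L)$ is an $(A,B)$-pair of weight
$$\mu(A,B)-\bigl(|I\setminus L|-|L\setminus J|\bigr)=\mu(A,B)-\bigl(|L'|-|L|\bigr).$$
Both remaining claims follow.

(d) For the lower bound, let $I=J$ be a MIS. For the upper bound, let $(I,J)$ be nested and optimal. After deleting at most $d$ vertices, $J\setminus I$ splits into independent sets $J_1$ and $J_2$. Both $I\cup J_1$ and $I\cup J_2$ are independent, and $|I|+|J|\le|I\cup J_1|+|I\cup J_2|+d$. ∎

For $A\subseteq B$ and $W\subseteq B$, define
$$r_{A,B}(W)=\mu(A,B)-\mu(A,B\setminus W).$$
This function vanishes on $\emptyset$ and grows by zero or one with each added element. It is submodular by Lemma 1(a). It is therefore the rank function of a matroid on $B$.

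**Lemma 2.** *Let $A\subseteq B$ and $M\subseteq R\subseteq B$, and suppose $r_{A,B}(M)=r_{A,B}(R)$.*

(a) *If $A\subseteq A'\subseteq B$, then $r_{A',B}(M)=r_{A',B}(R)$.*

(b) *If $A\cap R=\emptyset$, then $\alpha(B\setminus M)=\alpha(B\setminus R)$.*

*Proof.* The hypothesis says that $\mu(A,B\setminus M)=\mu(A,B\setminus R)$.

(a) By Lemma 1(a),
$$\mu(A',B\setminus M)+\mu(A,B\setminus R)\le\mu(A',B\setminus R)+\mu(A,B\setminus M).$$
So $\mu(A',B\setminus M)\le\mu(A',B\setminus R)$, and the reverse inequality is trivial.

(b) Take a nested optimal $(A,B\setminus R)$-pair $(I,J)$. It is also an optimal $(A,B\setminus M)$-pair. Lemma 1(c) turns a MIS of $B\setminus M$ into an independent subset of $J\subseteq B\setminus R$ that is at least as large. ∎

## 3 Kernelization

Fix a $d$-tight class $\mathcal C$. Since vertex covers are the complements of independent sets, we may work with the following problem.

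> **Independent Set/$\mathcal C$-modulator (IS/$\mathcal C$)**
> **Input:** A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\mathcal C$, and an integer $k$.
> **Parameter:** $|X|$.
> **Question:** Is $\alpha(G)\ge k$?

Write $F=V(G)\setminus X$ and $n=|X|$. Minimum feedback vertex sets and independence numbers of $d$-quasi-forests can be computed in polynomial time. In particular we may assume $n\ge2$.

**Definition 1 (Conflicts and chunks).** For $P\subseteq F$ and $S\subseteq X$, let
$$\operatorname{Conf}_P(S)=\alpha(P)-\alpha(P\setminus N(S)).$$
A *chunk* is an independent set $Y\subseteq X$ with $1\le|Y|\le d+1$ and $\operatorname{Conf}_F(Y)\le n$.

For a chunk $Y$, let $B_Y=F\setminus N(Y)$. Compute an optimal $(B_Y,B_Y\cup X)$-pair $(I_Y,J_Y)$ with $|J_Y|$ as large as possible. By Lemma 1(b) it is nested. Put
$$X_Y=J_Y\cap X,\qquad A_Y=B_Y\setminus N(X_Y).$$
We will see that a MIS containing $Y$ uses no modulator vertex outside $X_Y$. Thus none of its modulator vertices has a neighbor in $A_Y$.

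**Definition 2 (Unnecessary sets).** The following subsets of $X$ are *unnecessary*:

- every nonempty independent set of size at most $d+1$ that is not a chunk;
- every set $Y\cup\{x\}$ where $Y$ is a chunk and $x\in X\setminus X_Y$.

A set $S\subseteq X$ is *admissible* if it is independent and contains no unnecessary set.

If $S$ is admissible, then every nonempty $Y\subseteq S$ with $|Y|\le d+1$ is a chunk and satisfies $S\subseteq X_Y$.

**Lemma 3.** *If $L$ is a MIS of $G$, then $L\cap X$ is admissible.*

*Proof.* Let $Y\subseteq L\cap X$ with $1\le|Y|\le d+1$. We have $\alpha(F)\le|L|\le n+\alpha(F\setminus N(Y))$, so $Y$ is a chunk.

Since $L\subseteq B_Y\cup X$, Lemma 1(c) applies to $L$ and $(I_Y,J_Y)$. As $L$ is maximum, the pair $(I_Y\cap L,J_Y\cup L)$ is optimal. The choice of $J_Y$ then gives $L\subseteq J_Y$, so $L\cap X\subseteq X_Y$. ∎

**Definition 3 (Active components).** For a chunk $Y$ and a component $P$ of $F$, let
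$$\operatorname{Loss}_P(Y)=\mu(B_Y\cap P,B_Y\cap P)-\mu(A_Y\cap P,B_Y\cap P)\ge0.$$
The component $P$ is *active for $Y$* if $\operatorname{Conf}_P(Y)+\operatorname{Loss}_P(Y)>0$.

**Lemma 4.** *Let $Y$ be a chunk.*

(a) *Summing over the components of $F$, we have $\sum_P\operatorname{Conf}_P(Y)\le n$ and $\sum_P\operatorname{Loss}_P(Y)\le n$.*

(b) *If $P$ is a component of $F$ and $A_Y\cap P\subseteq A\subseteq P$, then*
$$r_{A,P}(N(Y)\cap P)\le d+2\operatorname{Conf}_P(Y)+\operatorname{Loss}_P(Y).$$

*Proof.* (a) The first sum is $\operatorname{Conf}_F(Y)$. The second is $\mu(B_Y,B_Y)-\mu(A_Y,B_Y)$. Since $(I_Y,J_Y\setminus X)$ is an $(A_Y,B_Y)$-pair,
$$\mu(A_Y,B_Y)\ge\mu(B_Y,B_Y\cup X)-n\ge\mu(B_Y,B_Y)-n.$$

(b) The rank equals $\mu(A,P)-\mu(A,B_Y\cap P)$. By Lemma 1(d), the first term is at most $\mu(P,P)\le2\alpha(P)+d$. The second term is at least
$$\mu(A_Y\cap P,B_Y\cap P)\ge2\alpha(B_Y\cap P)-\operatorname{Loss}_P(Y)=2\alpha(P)-2\operatorname{Conf}_P(Y)-\operatorname{Loss}_P(Y).\qquad∎$$

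### 3.1 Reduction Rules

The rules are applied in phases. We apply Reduction 1 once and Reduction 2 exhaustively. We then apply Reduction 3 once to each eligible vertex, and finally Reductions 4 and 5 exhaustively.

We first mark some edges. For each chunk $Y$ and each component $P$ active for $Y$, compute a basis $M_{Y,P}$ of $N(Y)\cap P$ in the matroid $r_{A_Y\cap P,\,P}$. For each $v\in M_{Y,P}$, mark one edge from $v$ to $Y$. Let $G_0$ be obtained from $G$ by deleting all unmarked edges between $X$ and $F$.

**Observation 1.** *Each chunk marks at most $(2d+3)n$ edges.*

Indeed, by Lemma 4(b) an active component contributes at most $(d+2)\operatorname{Conf}_P(Y)+(d+1)\operatorname{Loss}_P(Y)$ edges, and Lemma 4(a) bounds the sum.

**Lemma 5.** *Every admissible set $S$ satisfies $\alpha(F\setminus N_{G_0}(S))=\alpha(F\setminus N_G(S))$.*

We prove this lemma in Section 4. To use it, we must enforce admissibility. Fix $H\in\mathcal C$ with a minimal blocking set $W_H$ of size $d+2$. An *anchor* for an unnecessary set $U$ is a new copy of $H$, together with the edges $w\pi(w)$ for $w\in W_H$, where $\pi\colon W_H\to U$ is a surjection. For pseudoforests we can take $H$ to be a triangle.

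**Reduction 1.** Replace $G$ by $G_0$. For each unnecessary set of the input instance, add an anchor and increase $k$ by $\alpha(H)$.

**Lemma 6.** *Reduction 1 is safe.*

*Proof.* Let $G_1$ be the resulting graph and $u$ the number of anchors. We show that $\alpha(G_1)=\alpha(G)+u\alpha(H)$.

Consider an independent set $S\subseteq X$ and the anchor of $U$. If $U\subseteq S$, then $N(S)$ contains $W_H$, so at most $\alpha(H)-1$ vertices of the anchor can be added to $S$. Otherwise $N(S)$ meets the anchor in a proper subset of $W_H$, and $\alpha(H)$ vertices can be added.

By Lemma 3, a MIS of $G$ therefore extends by $\alpha(H)$ vertices in every anchor. This proves one inequality.

For the other, choose a MIS $L$ of $G_1$ for which $S=L\cap X$ is smallest. Suppose $S$ contains an unnecessary set $U$. Removing one vertex of $U$ from $L$ lets us gain a vertex in the anchor of $U$, which contradicts the choice of $L$. So $S$ is admissible, and Lemma 5 gives
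$$|L|\le|S|+\alpha(F\setminus N_G(S))+u\alpha(H)\le\alpha(G)+u\alpha(H).\qquad∎$$

The remaining rules shrink $G-X$, which now includes the anchors. A *terminal* is a vertex of $G-X$ with a neighbor in $X$.

**Reduction 2.** If a component $P$ of $G-X$ has no terminal, delete it and decrease $k$ by $\alpha(P)$.

This is safe because $P$ is a component of $G$. For each remaining component $P$, fix its set $T_P$ of terminals and a feedback vertex set $Z_P$ of size at most $d$. Let
$$P^\circ=P\setminus(T_P\cup Z_P),\qquad s_P=|T_P\cup Z_P|.$$
Then $P^\circ$ is a forest and $|N(P^\circ)|\le s_P$. The next rule is an algorithmic relative of Hajnal's degree bound for $\alpha$-critical graphs [10].

**Reduction 3.** For $z\in Z_P$, let
$$R=N(z)\cap P^\circ,\qquad A=P^\circ\setminus R,\qquad B=(V(G)\setminus N[z])\cup R.$$
If $\alpha(P^\circ)-\alpha(A)>s_P$, delete $z$. Otherwise compute a basis $M$ of $R$ in the matroid $r_{A,B}$, and delete the edges between $z$ and $R\setminus M$.

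**Lemma 7.** *Reduction 3 is safe. If $z$ is not deleted, it keeps at most $3s_P$ neighbors in $P^\circ$.*

*Proof.* In the first case, an independent set containing $z$ has at most $s_P+\alpha(A)<\alpha(P^\circ)$ vertices in $N[P^\circ]$. Replacing them by a MIS of $P^\circ$ gives a larger independent set. So $z$ lies in no MIS.

In the second case, independent sets avoiding $z$ are unaffected. The largest independent set containing $z$ has size $1+\alpha(B\setminus R)$ before the reduction and $1+\alpha(B\setminus M)$ after it. These are equal by Lemma 2(b).

To bound $|M|$, note that $P^\circ\subseteq B$ and put $C=B\setminus P^\circ$. Lemma 1(d) gives $\mu(A,B)\le2\alpha(P^\circ)+|C|$. If $I$ is a MIS of $A$, then $(I,\,I\cup(C\setminus N(P^\circ)))$ is an $(A,B\setminus R)$-pair of weight at least $2\alpha(A)+|C|-s_P$. Hence
$$|M|=r_{A,B}(R)\le2\bigl(\alpha(P^\circ)-\alpha(A)\bigr)+s_P\le3s_P.\qquad∎$$

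Let $Z$ consist of the surviving vertices of all sets $Z_P$, and let $F^*$ be the forest $G-(X\cup Z)$. A vertex of $F^*$ is *attached* if it has a neighbor in $X\cup Z$. The last two rules are standard, and they create no attached vertices.

**Reduction 4.** If an unattached vertex $v$ of $F^*$ has degree at most one, delete $N[v]$ and decrease $k$ by one.

**Reduction 5.** If $F^*$ contains a path $auvb$ in which $u$ and $v$ are unattached and have degree two, delete $u$ and $v$, add the edge $ab$, and decrease $k$ by one.

Reduction 4 is safe because some MIS contains $v$. For Reduction 5, an independent set of the new graph omits $a$ or $b$, so it extends by $u$ or $v$. Conversely, an independent set of the old graph contains at most one of $u,v$, and neither of them if it contains both $a$ and $b$. Dropping at most one vertex therefore makes it an independent set of the new graph.

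### 3.2 Bound on the size of reduced instances

**Theorem 1.** *For every $d$-tight class $\mathcal C$, the problems IS/$\mathcal C$ and VC/$\mathcal C$ have a kernel that keeps the modulator $X$ and outputs a graph with $O(|X|^{d+2})$ vertices and edges.*

*Proof.* All rules are safe and run in polynomial time. Reduction 1 adds disjoint copies of $H$ to $G-X$, and each later rule replaces $G-X$ by a topological minor. So $G-X$ stays in $\mathcal C$.

There are $O(n^{d+1})$ chunks and $O(n^{d+2})$ unnecessary sets. By Observation 1, Reduction 1 leaves $m=O(n^{d+2})$ edges between $X$ and $G-X$. No later rule adds such an edge.

After Reduction 2 we have $|T_P|\ge1$ for every $P$ and $\sum_P|T_P|\le m$, so $|Z|\le dm$. By Lemma 7, the number $a$ of attached vertices after Reduction 3, and at all later times, satisfies
$$a\le\sum_P\bigl(|T_P|+3d(d+|T_P|)\bigr)\le(3d^2+3d+1)m.$$

In the final forest $F^*$, every vertex of degree at most one is attached. Hence at most $a$ vertices have degree at least three in $F^*$. The unattached vertices of degree two form an independent set, say of size $b$. Thus $2b\le|E(F^*)|\le|V(F^*)|\le2a+b$, which gives $|V(F^*)|\le4a$.

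So $G-X$ has $O(m)$ vertices. As a $d$-quasi-forest, it has at most $d+1$ times as many edges as vertices. There are at most $m+n^2$ other edges. Finally, if $k$ lies outside $\{0,\dots,|V(G)|+1\}$, we replace it by the nearest value in that range. ∎

The output can be encoded in $O(|X|^{d+2}\log|X|)$ bits. With Proposition 2 we obtain the following.

**Corollary 1.** *Vertex Cover has a kernel with $O(|X|^3)$ vertices and edges for a pseudoforest modulator $X$, and one with $O(|X|^2)$ vertices and edges for a feedback vertex set $X$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, neither exponent can be lowered, and neither can the exponent $d+2$ for any $d$-tight class.*

## 4 Proof of Lemma 5

Let $S$ be admissible and let $P$ be a component of $F$. Put
$$Q=N_G(S)\cap P,\qquad Q_0=N_{G_0}(S)\cap P\subseteq Q.$$
It suffices to show that $\alpha(P\setminus Q_0)=\alpha(P\setminus Q)$. This is clear if $\alpha(P\setminus Q)=\alpha(P)$, so assume $\alpha(P\setminus Q)<\alpha(P)$.

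Let $A=P\setminus Q$ and $r=r_{A,P}$. By Lemma 2(b), it is enough to prove that $Q_0$ spans $Q$ in the matroid $r$. Let $v\in Q$. If $v$ is a loop, then $Q_0$ spans it. Otherwise we find a chunk whose marked edges account for $v$.

Extend $\{v\}$ to a set $W\subseteq Q$ that is independent in the matroid and has size $\min(d+1,r(Q))$. Choose a neighbor in $S$ for each vertex of $W$, and let $Y$ be the set of chosen neighbors. Then $1\le|Y|\le d+1$, and the set $R=N_G(Y)\cap P$ satisfies $W\subseteq R\subseteq Q$. Since $S$ is admissible, $Y$ is a chunk and $S\subseteq X_Y$. Therefore $A_Y\cap P\subseteq A$.

We claim that $P$ is active for $Y$.

*Case 1: $|W|=d+1$.* Then $r(R)\ge d+1$, and Lemma 4(b) gives $2\operatorname{Conf}_P(Y)+\operatorname{Loss}_P(Y)\ge1$.

*Case 2: $|W|=r(Q)$.* Then $r(R)=r(Q)$. Lemma 2(b) gives $\alpha(P\setminus R)=\alpha(P\setminus Q)<\alpha(P)$, so $\operatorname{Conf}_P(Y)>0$.

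In both cases the marking procedure computed a basis $M_{Y,P}$ of $R$ in the matroid $r_{A_Y\cap P,\,P}$. By Lemma 2(a), this set also spans $R$ in the matroid $r$. Each of its vertices has a marked edge to $Y\subseteq S$, so $M_{Y,P}\subseteq Q_0$. As $v\in R$, the set $Q_0$ spans $v$. ∎

## 5 A kernel with fewer vertices

In this section we trade edges for vertices. We encode the reduced instance as a formula with few variables, in which all but a few clauses have two literals. Such clauses cost only edges when we translate back to a graph.

We use two known constructions. The way we use expanders resembles their role in group testing [13].

**Proposition 3 ([9]).** *Fix $\delta>0$. For $N\ge t\ge2$, one can construct in time polynomial in $N$ a bipartite graph with $N$ left vertices of degree at most $D$, where $2\le D\le O(\log N)^{O(1)}$, and with $O(D^2t^{1+\delta})$ right vertices, such that any $i\le t$ left vertices have at least $Di/2$ neighbors.*

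**Proposition 4 ([18]).** *For every $m$, one can construct in time polynomial in $m$ a universal circuit with $O(m\log m)$ gates. It has data inputs and program inputs. Given a Boolean circuit of fan-in two with at most $m$ inputs and gates, one can compute in polynomial time a setting of the program inputs under which the universal circuit computes the same function.*

Let $d\ge1$. Put $e=\lceil(d+3)/2\rceil$ and $s=n^{e-1}$, so that $e\ge2$ and $2e-1\ge d+2$. We start from an instance of IS/$\mathcal C$ reduced by Theorem 1. Give each $v\in F$ the weight $1+|N(v)\cap X|$. The total weight is $O(n^{d+2})=O(sn^e)$.

**Lemma 8.** *One can compute in polynomial time a set $Z\subseteq F$ of size $O(n^e)$ and a partition of $F\setminus Z$ into $O(n^e)$ pairwise nonadjacent clusters of weight at most $2s$, with the following property. For each cluster $K$, either the set $\partial K=N(K)\cap Z$ is empty, or $K$ is a forest and $|\partial K|\le d+2$.*

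*Proof.* Sets of weight at most $s$ can be packed greedily into groups of weight at most $2s$, all but one of weight greater than $s$. We do this with the components of $F$ of weight at most $s$.

Let $P$ be a component of weight $\omega>s$, with a minimum feedback vertex set $Z_P$. Add auxiliary edges to $P\setminus Z_P$ to make it a rooted tree $T$. Traverse $T$ bottom-up. Whenever the remaining part of the subtree of a vertex has weight greater than $s$, select that vertex and discard that part. At most $\omega/s$ vertices are selected.

Add the root and close the selected set under lowest common ancestors, as in [5]. This gives a set $T'$ of $O(\omega/s)$ vertices. Each component of $T-T'$ has weight at most $s$. In $T$ it has one neighbor above it and at most one below it, and the lower neighbor determines the upper one. So at most $2|T'|$ different neighborhoods occur.

Pack the components with the same neighborhood into clusters, and put $Z_P\cup T'$ into $Z$. Then $P$ contributes $O(\omega/s)$ clusters and $O(\omega/s)$ vertices of $Z$. ∎

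**Theorem 2.** *Let $\mathcal C$ be $d$-tight with $d\ge1$, and let $\varepsilon>0$. Then VC/$\mathcal C$ has a kernel with $O(|X|^{\lceil(d+3)/2\rceil+\varepsilon})$ vertices. For pseudoforests this is $O(|X|^{2+\varepsilon})$.*

*Proof.* A *state* is a pair $\kappa=(K,\sigma)$, where $K$ is a cluster and $\sigma\subseteq\partial K$. There are $O(n^e)$ states. Write $K^\sigma=K\setminus N(\sigma)$, and say that $\kappa$ *clashes* with $S\subseteq X$ if $\operatorname{Conf}_{K^\sigma}(S)>0$. By Proposition 1, $\kappa$ then clashes with a subset of $S$ of size at most $d+2$. If $\partial K\ne\emptyset$, then $K$ is a forest and size two suffices.

For each state, build a circuit $C_\kappa$ with $O(s\log n)$ gates. Its inputs are a set $S\subseteq X$, a subset $I$ of $K^\sigma$ given by $2s$ bits, and a nonnegative integer $c$ of $\lceil\log_2(n+1)\rceil$ bits. It accepts if and only if $I$ is an independent subset of $K^\sigma\setminus N(S)$ and $|I|+c\ge\alpha(K^\sigma)$.

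Apply Proposition 3 with $t=3n$ and $\delta=\varepsilon/2$. The left vertices are the clusters, padded with dummies if necessary. Call the right vertices *slots*, and write $\Gamma(K)$ for the slots adjacent to $K$.

*The formula.* We use the following variables.

- Variables $x_v$ for $v\in X\cup Z$. They describe a set $L_0$, and we put $S=L_0\cap X$.
- For each state $\kappa=(K,\sigma)$, a variable $u_\kappa$ and variables $a_{\kappa,j}$ for $j\in\Gamma(K)$. A further variable $y_\kappa$ is defined to be true exactly when $L_0\cap\partial K=\sigma$.
- For each slot $j$, a variable $b_j$ and a copy of the universal circuit. This copy reads $S$ and has its own program bits, its own set input and its own number $c_j$.
- Conjunctions $x_Y=\bigwedge_{v\in Y}x_v$ for $Y\subseteq X$ with $|Y|\le e$, and $b_{j,Y}=b_j\wedge x_Y$ for $|Y|\le e-1$.

We impose the following constraints, where $\kappa=(K,\sigma)$ ranges over all states.

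1. The set $L_0$ is independent.
2. For each slot $j$, at most one $a_{\kappa,j}$ is true. If $a_{\kappa,j}$ is true, then slot $j$ has the program of $C_\kappa$ and accepts.
3. If $\partial K\ne\emptyset$, then $\neg u_\kappa\vee\neg x_Y$ holds for each $Y$ of size at most two that clashes with $\kappa$.
4. If $\partial K=\emptyset$, then $\neg b_{j,Y_1}\vee\neg x_{Y_2}$ holds for each $j\in\Gamma(K)$ and each $Y_1\cup Y_2$ that clashes with $\kappa$, where $|Y_1|\le e-1$ and $|Y_2|\le e$.
5. If $\partial K=\emptyset$, then $u_\kappa$ implies $\bigvee_{j\in\Gamma(K)}b_j$.
6. The variable $y_\kappa$ implies $u_\kappa\vee\bigvee_{j\in\Gamma(K)}a_{\kappa,j}$.
7. $|L_0|+\sum_\kappa y_\kappa\,\alpha(K^\sigma)\ge k+\sum_jc_j$.

Constraints 1–4 consist of two-literal clauses. The definitions, the universal circuits and constraints 5–7 need $n^{e+\delta}(\log n)^{O(1)}$ gates of fan-in two in total. Give each gate a variable and a constant number of clauses of length at most three. The resulting formula $\Phi$ has $O(n^{e+\varepsilon})$ variables. Apart from two-literal clauses, it has $O(n^{e+\varepsilon})$ clauses, each of length at most three.

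We show that $\Phi$ is satisfiable if and only if $\alpha(G)\ge k$.

($\Rightarrow$) Take a satisfying assignment. For a cluster $K$, consider the unique state $\kappa=(K,\sigma)$ for which $y_\kappa$ is true.

If $u_\kappa$ is true, then constraints 3–5 show that $\kappa$ does not clash with $S$; here we use $d+2\le2e-1$. So $\alpha(K^\sigma)$ vertices of $K$ can be added to $L_0$. Otherwise some $a_{\kappa,j}$ is true, and at least $\alpha(K^\sigma)-c_j$ vertices can be added. Different clusters use different slots, and clusters are pairwise nonadjacent. By constraint 7 we obtain an independent set of size at least $k$.

($\Leftarrow$) Let $L$ be a MIS of $G$ with $|L|\ge k$, and set $L_0=L\cap(X\cup Z)$. The *actual* state of a cluster $K$ is $(K,\sigma)$ with $\sigma=L\cap\partial K$. For this state put $c_K=\operatorname{Conf}_{K^\sigma}(S)$. Since $L$ is maximum,
$$|L|=|L_0|+\sum_K\bigl(\alpha(K^\sigma)-c_K\bigr).$$
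The set $L\cap Z$ together with a MIS of each $K^\sigma$ is also independent. Comparing sizes gives $\sum_Kc_K\le|S|\le n$.

Let $\mathcal B$ be the set of clusters with $c_K>0$. Then $|\mathcal B|\le n$ and $|\Gamma(\mathcal B)|\le Dn$. Let $\mathcal B'\supseteq\mathcal B$ be the set of clusters with $\Gamma(K)\subseteq\Gamma(\mathcal B)$. Any $3n$ clusters have more than $Dn$ neighbors, so $|\mathcal B'|<3n$. Since $D/2\ge1$, Hall's theorem matches $\mathcal B'$ to distinct slots.

If $K\in\mathcal B'$ has actual state $\kappa$ and is matched to $j$, make $a_{\kappa,j}$ true. Give slot $j$ the program of $C_\kappa$, the set $L\cap K$ and the number $c_j=c_K$. For $K\notin\mathcal B'$, make $u_\kappa$ true for its actual state. Make all other $u$- and $a$-variables false, and put $c_j=0$ in unused slots. Finally, make $b_j$ true exactly when $j\notin\Gamma(\mathcal B)$.

Constraints 3 and 4 hold because the actual state of a cluster outside $\mathcal B$ clashes with no subset of $S$. Constraint 5 holds by the definition of $\mathcal B'$. The other constraints hold by construction.

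*Back to a graph.* For each variable of $\Phi$, create two adjacent vertices, one for each literal. For a clause $\ell\vee\ell'$ on two distinct variables, join the vertices of $\neg\ell$ and $\neg\ell'$. For each other clause, create a clique with one vertex for each literal $\ell$ of the clause, and join that vertex to the vertex of $\neg\ell$.

The formula is satisfiable exactly when some independent set meets every literal pair and every clique. So we ask for an independent set whose size is the number of these pairs and cliques. The graph has $O(n^{e+\varepsilon})$ vertices, and we take all of them as the new modulator. ∎

## 6 No subquartic kernel for modulators to wheels

The *5-wheel* consists of a 5-cycle, the *rim*, and a *hub* adjacent to the whole rim. Let $\mathcal W$ be the hereditary class of graphs whose components are induced subgraphs of the 5-wheel.

**Observation 2.** *Minimal blocking sets of graphs in $\mathcal W$ have at most three vertices.*

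Indeed, the rim and all other proper induced subgraphs of the wheel are 1-quasi-forests, so Proposition 1 applies to them. The wheel has the same maximum independent sets as its rim, and hence the same minimal blocking sets.

Wheels are 2-quasi-forests, so Theorem 1 compresses VC/$\mathcal W$ to $O(|X|^4\log|X|)$ bits. We show that this exponent is optimal, using the following standard tool.

**Proposition 5 ([1,3,4]).** *Suppose a polynomial-time algorithm takes any $t$ instances of Clique, all with vertex set $[s]$ and the same target $h$, and outputs one instance of a parameterized problem $Q$. Suppose the output has parameter $\ell=O(t^{1/b})\,s^{O(1)}$ and is a yes-instance exactly when some input is. Then for every $\varepsilon>0$, $Q$ has no compression of size $O(\ell^{b-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Theorem 3.** *For every $\varepsilon>0$, VC/$\mathcal W$ has no compression of size $O(|X|^{4-\varepsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

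*Proof.* We compose $t$ instances of Clique into one instance of IS/$\mathcal W$. We may assume $2\le h\le s$. Choose a prime $q\ge5$ with $t^{1/4}\le q=O(t^{1/4})$. Repeating instances if necessary, index the input graphs as $H_{p,j}$, where $j\in\mathbb F_q$ and $p$ is one of the $q^3$ polynomials over $\mathbb F_q$ of degree at most two.

The modulator $X$ consists of six parts.

- For $i=0,\dots,4$, the part $X_i$ has two vertices for each value in $\mathbb F_q$. Vertices with different values are adjacent, so $\alpha(X_i)=2$.
- The part $X^*$ consists of the tuples $(j,a,b,u,v)$ with $j\in\mathbb F_q$, $1\le a<b\le h$ and $u,v\in[s]$. Such a tuple assigns $u$ to $a$ and $v$ to $b$. Two tuples are adjacent if they differ in $j$ or assign different vertices to the same element of $[h]$.

Thus $\alpha(X^*)=\binom h2$, and each MIS of $X^*$ describes an index $j$ and a map $\varphi\colon[h]\to[s]$. We have $|X|=O(qs^4)$.

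For each polynomial $p$, add a wheel $W_p$ with rim vertices numbered $0,\dots,4$ in cyclic order. Join rim vertex $i$ to the two vertices of $X_i$ with value $p(i)$. Join the hub to $(j,a,b,u,v)$ whenever $uv$ is not an edge of $H_{p,j}$, including when $u=v$. Set
$$k=10+\binom h2+2q^3-1.$$
This is one less than the sum of the independence numbers of the six parts and the $q^3$ wheels.

Suppose first that $H_{p,j}$ has a clique of size $h$. Take both vertices of value $p(i)$ from each $X_i$, the tuples describing $j$ and the clique, and the hub of $W_p$. Any other polynomial agrees with $p$ in at most two places. Its wheel therefore has three available rim vertices, and two of these are nonadjacent. This gives an independent set of size $k$.

Conversely, let $L$ be an independent set of size at least $k$. Summed over all parts and wheels, $L$ falls short of the independence numbers by at most one. In particular, $L$ meets each $X_i$, and its vertices there have a single value $z_i$.

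For any three cyclically consecutive positions, some polynomial takes the values $z_i$ at those positions. The available vertices of its wheel lie in a triangle, so $L$ falls short in that wheel. This can happen in only one wheel $W_p$, so $p(i)=z_i$ for all five positions.

It follows that $L$ contains the hub of $W_p$ and a MIS of $X^*$, which describes some $j$ and $\varphi$. None of the chosen tuples is adjacent to the hub, so $\varphi(1),\dots,\varphi(h)$ form a clique of size $h$ in $H_{p,j}$. Proposition 5 with $b=4$ completes the proof. ∎
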